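# Two kicked bosons with contact interaction: dynamical localization survives weak kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a contact interaction does not destroy the dynamical localization of two weakly kicked bosons on a ring. The Floquet operator couples distant relative momenta $k$ with amplitudes of order $k^{-4}$, and this was argued to delocalize the relative motion at any nonzero interaction. We show that, for most kick periods and almost every interaction strength in a prescribed range, the Floquet operator has a complete set of finite-energy eigenstates, with tails at most $k^{-3+\epsilon}$. Starting from any Bethe state, the probability of finding momenta larger than $R$ is bounded by a negative power of $R$, uniformly in time. The interaction need not be weak, and the result holds for every quasimomentum, including zero.

---

A periodically kicked quantum rotor generically stops absorbing energy after a finite time. This dynamical localization (DL) was found numerically [1], traced to Anderson localization in momentum space [2], and observed with cold atoms [3]. Proofs came much later. Bourgain established localization of a single rotor for weak kicks and most parameters [4]. Shi and Wen recently treated the nearest-neighbor tangent model of Ref. [2] at all couplings [5].

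Bosonic atoms in one dimension interact through a $\delta$-function [6], which has infinite range in momentum space. Qin, Andreanov, Park and Flach [7] showed that the two-boson Floquet operator then decays only as $k^{-4}$ in the relative momentum. They concluded that any nonzero interaction destroys DL in that direction. Chicireanu and Rançon [8] confirmed the power law but found numerically that the energy saturates. For more particles there are arguments for localization, and an exact reduction to free fermions at infinite repulsion [9,10]. There are also mappings to lattice models, with numerical evidence for a transition at three particles [11,12].

Experiments have seen both heating [13] and localization [14]. To our knowledge, no proof of localization exists for this model at finite, nonzero repulsion, even for two atoms. The known few-particle theorems [15,16] concern random or quasiperiodic lattice potentials with short-range hopping. Here the phases are deterministic and the hopping is algebraic. Does the $k^{-4}$ tail eventually let the pair escape?

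In this Letter we prove that, for weak kicks and typical parameters, it does not.

The Hamiltonian between kicks and the Floquet operator are

$$H=\sum_{i=1,2}(-i\partial_{x_i}+\beta)^2+2c\,\delta(x_1-x_2),\qquad U=e^{-iTH}e^{-i\kappa V},\tag{1}$$

with $V=\cos x_1+\cos x_2$, acting on symmetric $2\pi$-periodic functions. Here $c>0$ is the repulsion, $T$ the period, $\kappa$ the kick strength and $\beta$ the quasimomentum. The model of Ref. [7] is the case $\beta=0$, with $c=1/A_\lambda$ in their notation.

Put $X=(x_1+x_2)/2$ and $y=(x_1-x_2)/2\in[0,\pi]$. The eigenstates of $H$ are the Bethe states $e_a\propto e^{iKX}\chi_j(y)$. They are labeled by $a=(K,j)$, with $K\in\mathbb Z$, $j\ge0$ and $K+j$ even. Explicitly,

$$\chi_j=\mathcal N_j\cos(q_jy-\varphi_j),\qquad q_j=j+\frac{2\varphi_j}{\pi},\qquad \varphi_j=\arctan\frac{c}{q_j},\tag{2}$$

where $\mathcal N_j^{-2}=\pi/2+c/(q_j^2+c^2)$. The relative momentum is $k=q_j/2$, and the energy is $E_a=\frac12(K+2\beta)^2+\frac12q_j^2$. We write $\langle j\rangle=1+|j|$ and $|a-a'|=|K-K'|+|j-j'|$.

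The potential $V=2\cos X\cos y$ changes $K$ by $\pm1$, with amplitudes

$$v_{jj'}=\frac{-4c\,\chi_j(0)\chi_{j'}(0)}{[(q_j-q_{j'})^2-1][(q_j+q_{j'})^2-1]},\qquad j+j'\text{ odd}.\tag{3}$$

This is the power law of Refs. [7,8]. Apart from a constant, the interaction shifts the energies by $\Delta_j=\frac12(q_j^2-j^2)-2c/\pi=O(\langle j\rangle^{-2})$. Differentiating Eq. (2) gives

$$\frac{d\Delta_j}{dc}=-\frac2\pi\,\frac{c^2+2c/\pi}{q_j^2+c^2+2c/\pi}<0.\tag{4}$$

From now on we regard $U$ as a matrix in the labels $a$ and drop its overall phase $e^{-iT(2\beta^2+2c/\pi)}$. Let $V_0$ be the matrix of $V$ at $c=0$, and let $b=2T\beta$. Then $e^{-i\theta}U=U_0(\theta,b)W$, where

$$U_0(\theta,b)=e^{-i[\theta+bK+T(K^2+j^2)/2]}e^{-i\kappa V_0},\qquad W=e^{i\kappa V_0}e^{-iT\Delta}e^{-i\kappa V}.\tag{5}$$

The factor $U_0$ describes two free rotors and does not depend on $c$. For any $\gamma\ge1$ and small enough $\kappa$,

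$$|(W-1)(a,a')|\le Ce^{-3\gamma|K-K'|}w_{jj'},\qquad w_{jj'}=\langle j-j'\rangle^{-2}\langle j+j'\rangle^{-2}.\tag{6}$$

Our main result is the following.

**Theorem.** *Fix $0<T_1<T_2$, $0<c_1<c_2$, $\epsilon>0$ and $p>0$. There are $\kappa_0,\sigma>0$ such that, for each $0<\kappa\le\kappa_0$, there is a set $\Omega\subset[T_1,T_2]$ of measure at least $T_2-T_1-\epsilon$ with the following property. For every $\beta$ and almost every $(T,c)\in\Omega\times[c_1,c_2]$:*

*(i) $U$ has an orthonormal basis of eigenstates, each satisfying*

$$|\psi(K,j)|\le C_\psi\langle K\rangle^{-p}\langle j\rangle^{-3+\epsilon}.\tag{7}$$

*(ii) For every Bethe state $e_{a_0}$ and all $R\ge1$,*

$$\sup_{t\in\mathbb Z}\ \sum_{|K|+j\ge R}\big|\langle e_{(K,j)},U^te_{a_0}\rangle\big|^2\le C_{a_0}R^{-\sigma}.\tag{8}$$

For $p\ge3$ and $\epsilon<1/2$, the eigenstates in (i) lie in the domain of $H$. The energy and the momentum variance therefore stay bounded for their finite linear combinations, which form a dense set. The evolution of every state is almost periodic. By (ii), momentum moments of order below $\sigma$ stay bounded for the initial states used in Ref. [7].

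The proof is in the Supplementary material and has three steps.

The first controls the relative momentum. Among the free levels with $j\sim J$ and fixed $K$, the one nearest to a typical quasienergy lies at a distance of about $1/J$. The perturbation (6) has size $J^{-2}$, so it cannot produce a resonance. Equation (4) shows that changing $c$ moves the true quasienergies monotonically relative to the free ones. The true quasienergies are therefore typical for almost every $c$. This is spectral averaging in the spirit of Simon and Wolff and of Howland [17], combined with fractional moments [18].

The second step controls the center of mass. The perturbation does not decay in $K$, and for small $j$ it is not weak. It is, however, summable over $j$. Crossing a window of $\ell$ values of $K$ suppresses the amplitude by $e^{-\gamma\ell}$, while the interaction can restore at most $e^{C\ell}$ at most quasienergies. We obtain this bound from a Fredholm determinant and Jensen's inequality, following Herman's idea [19]. Equidistribution of the quadratic phases, as in Refs. [4,5,20], then supplies such barriers at all scales.

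The third step excludes tunneling through the barriers by removing double resonances [21]. We do this by averaging over $T$.

In conclusion, the algebraic tail of the Floquet operator does not delocalize the relative momentum of two weakly kicked bosons. This disproves the general conclusion of Ref. [7] and establishes, for weak kicks, the localization seen numerically in Ref. [8]. The theorem does not cover strong kicks such as those simulated in these works, nor three or more atoms. It leaves out a small set of periods and a null set of couplings. The exponent $\sigma$ that we obtain is small, so boundedness of the variance for a Bethe initial state remains unproved.

## Supplementary material

We may assume $\epsilon\le0.03$. Put $\delta=\epsilon/3$, and fix $s_*\in(5/6,1)$ with $s_*(1+\delta)>1$. The rate $\gamma\ge1$ is chosen in part E, and $\kappa_0$ is chosen after it. Constants are uniform in $c\in[c_1,c_2]$ and $T\in[T_1,T_2]$, and independent of $\gamma$ and $\kappa$, unless stated otherwise. An overline denotes the average over $\theta\in[0,2\pi]$. We write $D=\langle j\rangle^{-1}$, and "dyadic" means a power of 2.

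### A. Matrix elements

Expand the product of three cosines in $v_{jj'}=\int_0^\pi\chi_j\chi_{j'}\cos y\,dy$ and use Eq. (2). For $j+j'$ odd this gives

$$v_{jj'}=\frac{\mathcal N_j\mathcal N_{j'}}2\sum_{s,s'=\pm1}\frac{\sin(\varphi_j+s\varphi_{j'})}{q_j+sq_{j'}+s'}.\tag{S1}$$

Inserting $\tan\varphi_j=c/q_j$ and summing gives Eq. (3).

The $q_j$ extend analytically to a common complex neighborhood of $[c_1,c_2]$. This follows from the contraction principle for large $j$, and from the implicit function theorem for the remaining $j$. In that neighborhood,

$$\varphi_j=c/j+O(j^{-3}),\qquad \mathcal N_j^2=2/\pi+O(j^{-2}),\qquad \Delta_j=O(j^{-2}).$$

For $|j-j'|\ge3$, Eq. (3) is $O(w_{jj'})$. For $|j-j'|=1$, the term of (S1) with denominator $\frac2\pi(\varphi_j-\varphi_{j'})$ contributes $\frac12+O(j^{-2})$, and the other terms are $O(j^{-2})$. The free matrix $v^0$ is tridiagonal, with off-diagonal entries $\frac12$ except for $v^0_{01}=v^0_{10}=1/\sqrt2$. Hence

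$$|v_{jj'}-v^0_{jj'}|\le Cw_{jj'},\qquad|\Delta_j|\le C\langle j\rangle^{-2}.\tag{S2}$$

By Cauchy's estimate, the same bounds hold for the first two derivatives in $c$.

We also need

$$\sum_{j''}w_{jj''}w_{j''j'}\le Cw_{jj'},\qquad\sum_{j'}w_{jj'}\langle j'\rangle^{\lambda}\le C\langle j\rangle^{\lambda-2}\quad(-2\le\lambda\le1).\tag{S3}$$

For the first, take $j\ge j'$ and bound the summand by $\langle j\rangle^{-2}\langle j-j''\rangle^{-2}\langle j''-j'\rangle^{-2}$. For the second, split the sum at $j/2$ and $2j$.

Thus matrices bounded by a multiple of $w$ remain so after multiplication by $v$ or $v^0$. Each power of $\kappa$ changes $K$ by one. Expanding the exponentials in

$$W-1=e^{i\kappa V_0}\big[(e^{-iT\Delta}-1)e^{-i\kappa V}+e^{-i\kappa V}-e^{-i\kappa V_0}\big]$$

gives Eq. (6) once $C\kappa e^{4\gamma}\le1$. Likewise, the block of $U$ between $K$ and $K'$ has norm at most $Ce^{-3\gamma|K-K'|}$.

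### B. Two free rotors

For $\operatorname{Im}\theta<0$, let $G=(1-U_0(\theta,b))^{-1}$ and $\Gamma=G-1=GU_0$. Each entry of $G$ is the Cauchy integral of a measure of total variation at most 1. By Kolmogorov's theorem [22], for every $s<1$,

$$\overline{|G(a,a';\theta-i\eta)|^s}\le C_s.\tag{S4}$$

The entries converge as $\eta\downarrow0$, almost everywhere and in $L^s$. This defines $G$ and $\Gamma$ for almost every real $\theta$.

The next lemma is a quantitative form of weak-kick localization [4]. We prove it because we need exponential bounds that are uniform in $b$.

**Lemma 1.** *For small $\kappa$ there is a set $\Omega$, of the measure stated in the Theorem, such that for $T\in\Omega$ and all real $\theta,b$,*

$$|\Gamma(a,a';\theta-i\eta,b)|\le C(1+\eta^{-22})e^{-3\gamma|a-a'|}\qquad(\eta>0),\tag{S5}$$

$$\overline{|\Gamma(a,a';\theta-i\eta,b)|^s}\le Ce^{-3\gamma s|a-a'|}\qquad(\eta\ge0,\ 0<s\le s_*).\tag{S6}$$

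*Proof. No triple resonances.* For an integer interval $I$, let

$$u_I=e^{-i(\theta+bn+Tn^2)}e^{-i\kappa\cos_I},$$

where $\cos_I$ is the matrix of $\cos x$ restricted to momenta $n\in I$.

Take disjoint intervals $I_1,I_2,I_3\subset[0,d)$ and integers $t_1,t_2,t_3$, not all zero. Each term in the expansion of $\prod_i\operatorname{tr}u_{I_i}^{t_i}$ depends on $(\theta,b,T)$ only through a factor $\exp[-i\sum\pm(\theta+bn+Tn^2)]$. Sites of $I_i$ enter with the sign of $t_i$. The average of this factor over $[0,2\pi]^3$ vanishes unless $\sum\pm P(n)=0$ for every polynomial $P$ of degree at most two. That is impossible, because some such $P$ has the sign of $t_i$ on each $I_i$ with $t_i\ne0$.

The averaged counting measure of triples of eigenphases is therefore uniform. In particular, all three spectra come within $3\tau$ of 1 only on a set of $(\theta,b,T)$ of measure at most $Cd^3\tau^3$.

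Suppose that, at a given $T$, all three come within $\tau$ of 1 for some $(\theta,b)$. They then stay within $3\tau$ when $\theta$ moves by at most $\tau$ and $b$ by at most $\tau/d$. Such $T$ thus have measure at most $Cd^4\tau$ per period.

Take $\tau=\tau_d=\epsilon_0d^{-12}$, and remove these $T$ for every $d$ and each of the at most $d^6$ triples. For small $\epsilon_0$, the remaining set $\Omega$ has the required measure.

Translating the intervals only changes $(\theta,b)$. So for $T\in\Omega$, no interval $I$ contains three disjoint subintervals whose spectra come within $\tau_{|I|}$ of 1. Two sites then suffice to meet all such subintervals: choose the smallest right endpoint, discard the intervals containing it, and repeat.

*One rotor.* Let $g_I=(1-e^{-\eta}u_I)^{-1}$ with $\eta>0$. Its norm is at most $2/\operatorname{dist}(1,\operatorname{spec}u_I)$. Define

$$m(I)=\max_{I'\subset I}\|g_{I'}\|,\qquad N(I)=\max_\pm\|\kappa^{\pm n}g_I\kappa^{\mp n}\|,$$

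where $I'$ runs over subintervals. Both quantities are at least $1/2$.

Cut $I$ at a half-integer $n_0$ into a left part $I_-$ and a right part $I_+$. Put $g'=g_{I_-}\oplus g_{I_+}$ and $Z=e^{-\eta}(u_I-u_{I_-}\oplus u_{I_+})$. Then

$$g_I=g'+g'(Z+Zg_IZ)g'.$$

Only hopping paths that cross the cut contribute to $Z$. Hence $|Z(n,n')|\le e\kappa^{l}/l!$ with $l=|n-n_0|+|n'-n_0|$. With $h=\kappa^{-|n-n_0|}$, this gives $\|hZh\|\le C$.

The operator $\kappa^{-(n-n_0)}g'h^{-1}$ has norm at most $N(I_+)$ on $I_+$, and at most $m(I)$ on $I_-$. For $h^{-1}g'\kappa^{n-n_0}$ the roles of $I_+$ and $I_-$ are exchanged. The opposite weight is treated in the same way. Therefore

$$N(I)\le Cm(I)^3N(I_-)N(I_+).$$

Now cut out the two sites found above and a middle site of $I$. This takes at most six cuts and isolates at most three single sites, so

$$N(I)\le[Cm(I)]^{21}\prod_{I'}N(I').$$

The product runs over at most four intervals, each with $|I'|\le|I|/2$ and $m(I')\le2/\tau_{|I|}$.

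Repeat the procedure in each $I'$. An interval of length $d$ in the resulting tree adds at most $84\log(C/\tau_d)$ to $\log N(I)$ through its children. The intervals of the tree with lengths in $[2^l,2^{l+1})$ are disjoint, so there are at most $2^{-l}|I|$ of them. Summing over $l$ gives

$$N(I)\le C^{|I|}m(I)^{21}.\tag{S7}$$

*Two rotors.* With $n_{1,2}=(K\pm j)/2$, the operator $U_0$ is the symmetric part of a tensor product of two rotors. We first work on $\ell^2(\mathbb Z^2)$, with the maximum norm on $\mathbb Z^2$.

Let $d=|n-n'|\ge1$, and let $Q=I_1\times I_2$ be the square $\{n'':|n''-n|<d\}$. Let $G_Q$ be the resolvent with the hopping restricted to $Q$. Diagonalizing either rotor and applying (S7) to the other gives

$$|G_Q(n,n'')|\le C^dm^{21}\kappa^{|n-n''|}.$$

Here $m$ is the largest resolvent norm among the $O(d^2)$ rectangles $I_1'\times I_2$ and $I_1\times I_2'$ contained in $Q$. It satisfies $m\le C(1+\eta^{-1})$. Counting eigenvalues shows that $m>\lambda$ only on a set of $\theta$ of measure at most $Cd^4/\lambda$.

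Apply the resolvent identity for the decoupling of $Q$ from its complement. The coupling contains only paths that leave $Q$, and $n'\notin Q$. Hence

$$|G(n,n')|\le C^dm^{21}\sum_{n''}(2\kappa)^{\max(d,|n-n''|)}|G(n'',n')|.$$

Using $\|G\|\le C(1+\eta^{-1})$, we obtain $|G(n,n')|\le(C\kappa)^d(1+\eta^{-22})$.

Alternatively, raise the inequality to the power $1/44$, and use the Cauchy–Schwarz inequality and (S4). Since $\overline{m^{21/22}}\le Cd^4$, this gives

$$\overline{|G(n,n')|^{1/44}}\le(C\kappa)^{d/44}.$$

Hölder interpolation with (S4), at an exponent between $s_*$ and 1, gives $\overline{|G|^{s_*}}\le C(C\kappa)^{\lambda d}$ for a fixed $\lambda>0$. Smaller exponents follow by Jensen's inequality.

A bosonic entry is a bounded combination of two such entries, both with $d\ge|a-a'|/2$. Taking $\kappa$ small proves (S5) and (S6) off the diagonal. The diagonal entries are covered by the norm bound and (S4). Fatou's lemma gives the case $\eta=0$. ∎

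The matrix identity $G(1-U_0)=1$ persists for almost every real $\theta$. Indeed, its terms converge in $L^{1/2}$, with a summable majorant by (S6).

### C. Averaging over the interaction strength

Let $\mu_a$ be the spectral measure of $e_a$ for $U$, viewed as a measure in the eigenphase $\theta$.

**Lemma 2.** *For small $\kappa$, every $T\in[T_1,T_2]$, every $b$ and every Borel set $S$,*

$$\int_{c_1}^{c_2}\mu_a(S)\,dc\le C_a|S|.$$

*Proof.* Continue $c$ into a thin rectangle $0\le\operatorname{Im}c=\zeta\le\zeta_0$, whose base contains $[c_1,c_2]$ in its interior. By Eq. (4) and (S2),

$$\operatorname{Im}\Delta_j\le-\zeta\langle j\rangle^{-2}/C,\qquad|\langle f,(\operatorname{Im}V)f\rangle|\le C\zeta\|Df\|^2.$$

The operator $DVD^{-1}$ is bounded, so $\|De^{-is\kappa V}f\|$ is comparable to $\|Df\|$ for $0\le s\le1$. The kick thus increases $\|f\|^2$ by at most $C\kappa\zeta\|Df\|^2$. The factor $e^{-iT\Delta}$ then decreases it by at least $\zeta\|Df\|^2/C$. For small $\kappa$,

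$$\|Uf\|^2\le\|f\|^2-\zeta\|Df\|^2/C.$$

For $1<|z|<2$, put $f=(z-U)^{-1}e_a$ and

$$h(c)=\operatorname{Re}\langle e_a,(z+U)f\rangle=|z|^2\|f\|^2-\|Uf\|^2.$$

Then $h\ge\zeta|f(a)|^2/(C\langle j\rangle^2)$. Also $h=\operatorname{Re}(2zf(a)-1)\le4|f(a)|$. Together these give $0\le h\le C\langle j\rangle^2/\zeta$.

The function $h$ is harmonic in the rectangle and continuous on its closure. Harmonic measure seen from the center has density bounded below on $[c_1,c_2]$. Hence $\int_{c_1}^{c_2}h\,dc\le C_a$, uniformly in $z$.

For real $c$, $h$ is the Poisson integral of $\mu_a$. The averaged measure therefore has a bounded density. ∎

### D. Decay in the relative momentum

Fix $a_0$. Write $\mu=\mu_{a_0}$, and let $\mathcal E$ be the spectral resolution of $U$. Define

$$\psi_\theta(a)=\frac{d\langle e_a,\mathcal E(\cdot)e_{a_0}\rangle}{d\mu}(\theta).$$

For $\mu$-almost every $\theta$ we have $\psi_\theta(a_0)=1$ and $U\psi_\theta=e^{i\theta}\psi_\theta$. Moreover $\int|\psi_\theta(a)|^2d\mu\le1$ for every $a$. So for $M\ge1$, outside a set of $\mu$-measure at most $CM^{-2}$,

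$$|\psi_\theta(a)|\le M\langle K\rangle\langle j\rangle\quad\text{for all }a.\tag{S8}$$

Next apply Markov's inequality to (S6) with $s=s_*$, and sum over $a,a'$. Outside a set $S_M'$ of Lebesgue measure at most $CM^{-1/2}$, we have $G(1-U_0)=1$ and

$$|\Gamma(a,a';\theta,b)|\le M(\langle K\rangle\langle j\rangle)^{1+\delta}e^{-2\gamma|a-a'|}\quad\text{for all }a,a'.\tag{S9}$$

The set $S_M'$ does not depend on $c$.

Suppose that (S8) holds and $\theta\notin S_M'$, and write $\psi=\psi_\theta$. Apply $G$ to $(1-U_0)\psi=U_0(W-1)\psi$. All sums converge absolutely, and we obtain

$$\psi=\Gamma(W-1)\psi.\tag{S10}$$

By Eq. (6), (S3) and (S9), this equation improves a pointwise bound on $\psi$ as follows:

$$\langle K\rangle^{\lambda'}\langle j\rangle^{\lambda}\ \longrightarrow\ C_{\lambda'}M\langle K\rangle^{\lambda'+1+\delta}\langle j\rangle^{\lambda-1+\delta}\qquad(-2\le\lambda\le1).\tag{S11}$$

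Four applications, starting from (S8) and using $\delta\le0.01$, give

$$|\psi(K,j)|\le CM^5\langle K\rangle^6\langle j\rangle^{-2.96}.\tag{S12}$$

### E. Barriers for the center of mass

Remove from $\Omega$ the null set of $T$ for which $\inf_{k\ge1}k^2\operatorname{dist}(kT/\pi,\mathbb Z)=0$. Put $p_1=\max(1200,\,2p+8)$.

**Lemma 3.** *There is $\alpha\in(0,1/2]$ such that the following holds for large $\gamma$, $T\in\Omega$ and every $b$. There are sets $S_M\supset S_M'$, independent of $c$, with $|S_M|\le CM^{-\alpha}$. If $\theta\notin S_M$ and (S8) holds, then for each dyadic $L\ge\max(M,L_0)$, each of the intervals $\pm[L,2L]$ contains a point $K_0$ with*

$$\|e^{-\gamma|K-K_0|}\psi\|\le L^{-p_1}.\tag{S13}$$

*The threshold $L_0$ may depend on $T$ and $\gamma$, but not on $M$, $\theta$ or $c$.*

*Proof. One window.* Let $P$ project onto $|K|\le\ell$, and put $\rho=e^{-\gamma|K|}$. Define

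$$A=\rho D^{-1}(W-1)D^{-1}\rho^{-1},\qquad B(\theta,b)=P\rho D\,\Gamma(\theta,b)\,D\rho^{-1},\qquad Y=BAP.$$

Equation (6) and Schur's test give $\|A\|\le C$. The entries of $B$ vanish for $|K|>\ell$, and satisfy

$$|B(a,a')|\le\langle j\rangle^{-2}\langle j-j'\rangle e^{\gamma|a-a'|}|\Gamma(a,a')|.\tag{S14}$$

We use two standard inequalities. The singular values $s_n$ of a matrix satisfy $\sum s_n^{3/4}\le\sum|\text{entries}|^{3/4}$ [23]. For trace-class $Y$ [24],

$$\|(1-Y)^{-1}\|\le\frac{\det(1+|Y|)}{|\det(1-Y)|},$$

and the right side is at least 1.

Evaluate $Y$ at $\theta-i\eta$ with $0<\eta\le1$. We have $\log(1+s)\le Cs^{3/4}$ and $\sum_j\langle j\rangle^{-3/2}<\infty$. So (S6) and (S14) give

$$\overline{\log\det(1+|Y|)}\le C\ell.$$

By (S5) and (S14), $Y$ is trace class and analytic in the lower half of the $\theta$-plane. It tends to zero in trace norm as $\eta\to\infty$. Jensen's inequality in the variable $e^{-i\theta}$ therefore gives

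$$\overline{\log|\det(1-Y)|}\ge0.$$

By Markov's inequality, for every $b$, the bound

$$\|(1-Y(\theta-i\eta,b))^{-1}\|\le e^{C_1\ell}\tag{S15}$$

holds for at least $9/10$ of all $\theta$. The constant $C_1$ is independent of $\gamma$, $\eta$ and $c$.

*Return to real $\theta$.* For two parameter points, the resolvent identity reads

$$\Gamma(\theta',b')-\Gamma(\theta,b)=G(\theta',b')\big[e^{-i(\theta'-\theta)-i(b'-b)K}-1\big]\Gamma(\theta,b).\tag{S16}$$

Let $\Gamma_1=\Gamma(\theta,b)-\Gamma(\theta-i\eta,b)$. Apply (S16) just below the real axis. The Cauchy–Schwarz inequality, (S6) with $s=2/3$, and Fatou's lemma give $\overline{|\Gamma_1(a,a')|^{1/3}}\le C\eta^{1/3}$. Interpolating with (S6) at $s=5/6$ gives

$$\overline{|\Gamma_1(a,a')|^{3/4}}\le C\eta^{1/18}e^{-2\gamma|a-a'|}.$$

Consequently $\overline{\|B(\theta,b)-B(\theta-i\eta,b)\|^{3/4}}\le C\ell\eta^{1/18}$.

Choose $\eta=e^{-18(C_1+3)\ell}$, and call $(\theta,b)$ *stable* if

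$$\|B(\theta,b)-B(\theta-i\eta,b)\|\le e^{-(C_1+1)\ell}.$$

For each $b$, the unstable $\theta$ have measure at most $Ce^{-\ell}$. Stability does not involve $c$.

*Many windows.* On the two-torus define

$$F(\theta,b)=\min\Big\{1,\ e^{C_1\ell}\inf_{\|f\|=1}\|(1-Y(\theta-i\eta,b))f\|\Big\}.$$

By (S15), the mean of $F$ is at least $0.9$. By (S5), (S14) and (S16), $Y$ has Lipschitz constant at most $C\ell\eta^{-44}$ in $(\theta,b)$. So $F$ has Lipschitz constant at most $e^{C_2\ell}$, with $C_2\ge1$ independent of $\gamma$. Set

$$\alpha=\frac1{50C_2},\qquad\ell=\lfloor\alpha\log L\rfloor.$$

Moving the center of the window to $K_0=2n$ leaves $W$ unchanged and replaces $(\theta,b)$ by

$$(\theta_n,b_n)=(\theta+2nb+2Tn^2,\ b+2Tn).$$

Average over $L/2$ consecutive $n$ with $2n\in[L,2L]$. The interval $-[L,2L]$ is treated in the same way.

Every nonconstant Fourier mode $e^{i(k\theta_n+lb_n)}$ with $|k|,|l|\le L^{1/20}$ has average at most $C_TL^{-1/8}$ in modulus, uniformly in $(\theta,b)$. For $k\ne0$ this is Weyl's estimate for our Diophantine $T$ (it is proved in this form in Ref. [5]). For $k=0$ it is a geometric sum.

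Replace $F$ by its Fejér mean of degree $L^{1/20}$. The average of $F(\theta_n,b_n)$ then differs from the mean of $F$ by at most

$$C_Te^{C_2\ell}L^{-1/40}\le C_TL^{-1/200}.$$

For large $L$, and for every $\theta$, at least $60\%$ of the windows thus have $F\ge1/2$.

By Markov's inequality, at least half of the windows are stable, except on a set of $\theta$ of measure $Ce^{-\ell}\le CL^{-\alpha}$. Let $S_M$ be the union of $S_M'$ and these sets, over both signs and all dyadic $L\ge M$.

For $\theta\notin S_M$, some window is stable and has $F\ge1/2$. For large $L$, it satisfies $\|(1-Y)^{-1}\|\le4e^{C_1\ell}$ at the real point $(\theta_n,b_n)$.

*The barrier.* Center $P$ and $\rho$ at this window, and put $\xi=\rho D\psi$. Equation (S10) becomes

$$(1-Y)P\xi=BA(1-P)\xi.$$

Since $M\le L$, (S9) gives $\|B\|\le CL^3$, and (S12) gives $\|(1-P)\xi\|\le CL^{11}e^{-\gamma\ell}$. Hence $\|\xi\|\le CL^{14}e^{(C_1-\gamma)\ell}$.

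Equation (S12) also gives $\|\rho D^{-1}\psi\|\le CL^{11}$. Therefore

$$\|\rho\psi\|^2\le\|\xi\|\,\|\rho D^{-1}\psi\|\le CL^{25}e^{-(\gamma-C_1)\ell}.$$

Choosing $\gamma$ with $\alpha(\gamma-C_1)>2p_1+25$ proves (S13). ∎

Call $\theta$ *$M$-regular* if $\theta\notin S_M$ and (S8) holds. Let $f$ be the restriction of $\psi$ to the values of $K$ between two barriers $K_1<K_2$. The decay of the blocks of $U$ implies

$$\|(U-e^{i\theta})f\|\le C\sum_{i=1,2}\|e^{-\gamma|K-K_i|}\psi\|.\tag{S17}$$

### F. Double resonances

Let $R$ be large and dyadic. Define $U_{\rm in}$ and $U_{\rm out}$ by replacing $V$ with $\Pi V\Pi$ in $U$. For $U_{\rm in}$, $\Pi$ projects onto $\{|K|\le R,\ j\le R\}$. For $U_{\rm out}$, it projects onto $\{|K|\ge2R\}$.

Let $\mu_{\rm in}$ be the spectral measure of $e_{a_0}$ for $U_{\rm in}$. Let $\nu$ be the sum of the spectral measures of $e_a$ for $U_{\rm out}$, over

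$$\Lambda=\{4R\le|K|\le32R,\ j\le R^{1.1}\}.$$

The total mass of $\nu$ is at most $CR^{2.1}$.

**Lemma 4.** *Fix $\beta$ and $c$. For almost every $T\in[T_1,T_2]$ and all sufficiently large dyadic $R$,*

$$(\mu_{\rm in}\times\nu)\{|\theta-\theta'|\le2R^{-2.3}\}\le R^{-0.1},\tag{S18}$$

*where distance is measured on the circle.*

*Proof.* For $t\ge1$, the $t$-th Fourier coefficient of the distribution of $\theta-\theta'$ is

$$\langle e_{a_0},U_{\rm in}^te_{a_0}\rangle\sum_{a\in\Lambda}\langle e_a,U_{\rm out}^{-t}e_a\rangle.$$

Expand it over paths. The expansion converges absolutely, because the kick matrices have uniformly summable rows.

For large $R$, the inner energies are below $1.5R^2$ and the outer ones are above $1.9R^2$. As a function of $T$, each term is therefore an exponential of frequency at least $0.4R^2t$.

Choose an integrable $h\ge1_{[T_1,T_2]}$ whose Fourier transform is supported in $[-1,1]$. Integrating against $h(T)$ removes all nonzero Fourier coefficients, so the averaged distribution of $\theta-\theta'$ is uniform.

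The integral of the left side of (S18) over $[T_1,T_2]$ is thus at most $CR^{2.1-2.3}$. Markov's inequality and the Borel–Cantelli lemma finish the proof. ∎

**Lemma 5.** *Let $T\in\Omega$, and assume (S18) for all large dyadic $R$. There is $R_0$, independent of $M$ and $\theta$, such that for $M$-regular $\theta$ and dyadic $R\ge R_0M^{400}$,*

$$\|1_{8R\le|K|\le16R}\,\psi_\theta\|\le2R^{-p_1/2}.\tag{S19}$$

*Proof.* Let $J$ be the arc of radius $R^{-2.3}$ about $\theta$. For a unitary $U'$, the spectral component of a vector $f$ outside $J$ has norm at most $CR^{2.3}\|(U'-e^{i\theta})f\|$.

*Inner region.* Take a dyadic $r\in[R^{1/400},2R^{1/400})$. Restrict $\psi$ to the region between barriers in $-[r,2r]$ and $[r,2r]$, and call the result $f_{\rm in}$. By (S12), (S13) and (S17),

$$f_{\rm in}(a_0)=1,\qquad\|f_{\rm in}\|\le Cr^{12},\qquad\|(U-e^{i\theta})f_{\rm in}\|\le CR^{-3}.$$

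For $0\le s\le1$, put $f_s=e^{-is\kappa V}f_{\rm in}$. By (S2), (S3) and (S12), both $f_s$ and $Vf_s$ are bounded pointwise by

$$Cr^{11}\langle j\rangle^{-2.96}e^{-\max(0,|K|-2r)}.$$

Duhamel's formula then gives

$$\|(U-U_{\rm in})f_{\rm in}\|\le\kappa\sup_s\|(V-\Pi V\Pi)f_s\|\le Cr^{12}R^{-2.46}\le CR^{-2.43}.$$

For large $R$, the component of $f_{\rm in}$ outside $J$ therefore has norm below $1/2$. Evaluating at $a_0$ gives $1/2\le\mu_{\rm in}(J)^{1/2}\|f_{\rm in}\|$, so

$$\mu_{\rm in}(J)\ge R^{-0.06}/C.\tag{S20}$$

*Outer region.* Restrict $\psi$ to the region between barriers in $[4R,8R]$ and $[16R,32R]$, and call the result $f$. Suppose that $\|f\|>R^{-p_1/2}$.

Paths from the support of $f$ to $|K|<2R$ have more than $2R$ steps, so $\|(U-U_{\rm out})f\|\le Ce^{-R}\|f\|$. Together with (S17), this gives

$$\|(U_{\rm out}-e^{i\theta})f\|\le CR^{-p_1/2}\|f\|.$$

If $\mathcal E_J$ is the spectral projection of $U_{\rm out}$ onto $J$, then $\|(1-\mathcal E_J)f\|\le\|f\|/4$.

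By Eq. (6) and (S9), the entries of $\Gamma(W-1)$ are at most

$$CM\langle K\rangle^{1+\delta}\langle j\rangle^{-1+\delta}\langle j-j'\rangle^{-2}e^{-2\gamma|K-K'|}.$$

For $|K|\le32R$ and $j>R^{1.1}$, the prefactor is at most $CR^{0.0025+1.01-1.089}$, which tends to zero. Insert $\psi=f+(\psi-f)$ into the right side of (S10). Schur's test for the first term and (S13) for the second give

$$\|1_{j>R^{1.1}}f\|\le\tfrac14\|f\|+R^{-p_1}.$$

Hence $\|1_\Lambda f\|\ge\|f\|/2$, and so $\|1_\Lambda\mathcal E_Jf\|\ge\|f\|/4$. It follows that

$$\nu(J)=\|1_\Lambda\mathcal E_J\|_{\rm HS}^2\ge1/16.$$

Together with (S20), this contradicts (S18) for large $R$. Thus $\|f\|\le R^{-p_1/2}$. The same argument applies to negative $K$. ∎

### G. Proof of the Theorem

Fix $\beta$, $a_0$ and $T\in\Omega$. The sets $S_M$ do not depend on $c$, so Lemmas 2 and 3 give

$$\int_{c_1}^{c_2}\mu(S_M)\,dc\le C_{a_0}M^{-\alpha}.$$

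Apply the Borel–Cantelli lemma along dyadic $M$, and include the exceptional set of (S8). For almost every $c$,

$$\mu\{\theta\text{ is not }M\text{-regular}\}\le CM^{-\alpha/2}.\tag{S21}$$

From here on, constants may depend on $a_0$ and on all parameters of the model.

The exceptional sets in (S18) and (S21) are Borel sets in $(T,c)$. By Fubini's theorem, both statements hold for almost every $(T,c)\in\Omega\times[c_1,c_2]$, simultaneously for the countably many $a_0$. Fix such a pair.

*Part (i).* By (S21), $\mu$-almost every $\theta$ is $M$-regular for some $M$. For such $\theta$, (S12) and (S19) give $|\psi_\theta|\le C_\theta\langle K\rangle^{-p_1/2}$. Three applications of (S11) give

$$|\psi_\theta(K,j)|\le C_\theta\langle K\rangle^{-p_1/2+4}\langle j\rangle^{-3+3\delta},$$

which implies Eq. (7).

In particular, $\psi_\theta$ is a nonzero square-summable eigenvector. There are only countably many eigenvalues, so every $\mu_{a_0}$ is purely atomic. Hence $U$ has pure point spectrum.

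The vectors $\mathcal E(\{\theta\})e_{a_0}=\mu(\{\theta\})\psi_\theta$, with $a_0$ varying, span a dense subspace of each eigenspace. Gram–Schmidt orthogonalization uses only finite combinations, and so preserves the bound (7).

*Part (ii).* Let $R$ be large and dyadic, and let $M$ be the largest dyadic number with $R_0M^{400}\le R$. For $M$-regular $\theta$, summing (S19) over scales gives

$$\|1_{|K|\ge8R}\psi_\theta\|\le R^{-1},$$

and (S12) gives

$$\|1_{|K|\le8R,\ j\ge R^4}\psi_\theta\|\le R^{-1}.$$

Split $U^te_{a_0}=\int e^{it\theta}\psi_\theta\,d\mu$ into the contributions of regular and irregular $\theta$. By (S21), the irregular part has norm at most $CM^{-\alpha/4}$. Therefore

$$\sup_t\|1_{|K|+j\ge2R^4}U^te_{a_0}\|\le2R^{-1}+CR^{-\alpha/1600}.$$

This is Eq. (8) with $\sigma=\alpha/3200$. ∎

## References

[1] G. Casati, B. V. Chirikov, F. M. Izrailev and J. Ford, in *Stochastic Behavior in Classical and Quantum Hamiltonian Systems* (Springer, 1979).

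[2] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[3] F. L. Moore *et al.*, Phys. Rev. Lett. **73**, 2974 (1994).

[4] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[5] Y. Shi and L. Wen, arXiv:2611.18320.

[6] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[7] P. Qin, A. Andreanov, H. C. Park and S. Flach, arXiv:1606.08964.

[8] R. Chicireanu and A. Rançon, Phys. Rev. A **103**, 043314 (2021).

[9] C. Rylands, E. B. Rozenbaum, V. Galitski and R. Konik, Phys. Rev. Lett. **124**, 155302 (2020).

[10] V. Vuatelet and A. Rançon, Phys. Rev. A **104**, 043302 (2021).

[11] H. Olsen, P. Devillard, G. Aupetit-Diallo, P. Vignolo and M. Albert, arXiv:2503.02565.

[12] A. Yang *et al.*, *Origin and emergent features of many-body dynamical localization*, arXiv:2503.04683.

[13] A. Cao *et al.*, Nat. Phys. **18**, 1302 (2022); J. H. See Toh *et al.*, Nat. Phys. **18**, 1297 (2022).

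[14] Y. Guo *et al.*, arXiv:2312.13880; C. Cantillano *et al.*, arXiv:2605.22449.

[15] V. Chulaevsky and Y. Suhov, arXiv:0705.0657; M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009).

[16] J. Bourgain and I. Kachkovskiy, arXiv:1811.09692.

[17] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); J. S. Howland, J. Funct. Anal. **74**, 52 (1987).

[18] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[19] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[20] J. Bourgain, M. Goldstein and W. Schlag, Commun. Math. Phys. **220**, 583 (2001).

[21] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[22] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).

[23] C. A. McCarthy, Israel J. Math. **5**, 249 (1967).

[24] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (AMS, 1969), Theorem V.5.1.
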